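\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\br{\operatorname{br}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\T{\mathbf T}
\newcommand\G{\mathbf G}
\newcommand\sig{\boldsymbol\sigma}
\newcommand\one{\mathbf 1}
\newcommand\cS{\mathcal S}
\newcommand\mass[1]{\langle#1\rangle}

\title{The sharp Poisson threshold for cycles in unicellular maps}
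\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniform map with one face, $n$ edges and genus $g\to\infty$, with no other restriction on $g$. We determine up to which length its cycle counts are close to independent Poisson variables, and we compute the asymptotic total variation distance for every cutoff. When $g/n\to\theta\in(0,1/2)$, the approximation holds jointly for all lengths up to $L$ if and only if $hL-\log n+\log\log n\to-\infty$, where $h$ is an explicit parameter. This extends the theorem of Janson and Louf, in which $L$ is fixed, to its optimal range. We also prove a central limit theorem for much longer cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Unicellular maps.}
Pairing the sides of a single polygon into an oriented surface produces a \emph{unicellular map}. In genus $0$ these maps are the plane trees, whereas in large genus a uniform one resembles a hyperbolic space. Much of what is known about them, such as the local limit \cite{ACCR} and the order of the diameter \cite{Ray}, comes from the bijection of Chapuy, F\'eray and Fusy \cite{CFF} with decorated trees.

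\subsection*{Short cycles.}
Let $C^{(\ell)}$ be the number of simple cycles of length $\ell$ in a uniform rooted unicellular map with $n$ edges and genus $g\ge1$. Define $h=h(n,g)>0$ and $\gl_\ell$ by
\begin{equation}\label{h}
\frac{\sinh h}{h}=\frac{n+1}{n+1-2g},
\qquad
\gl_\ell:=\frac{\cosh(h\ell)-1}{\ell}.
\end{equation}
Janson and Louf \cite{JL1} proved that if $g/n\to\theta\in(0,1/2)$ and $L$ is fixed, then $C^{(1)},\dots,C^{(L)}$ converge to independent Poisson variables with means $\lim\gl_\ell$. (Their parameter $\tau$ is the limit of $\tanh(h/2)$.) In \cite{JL2} they treated $1\ll g\ll n$, where $h\sim\sqrt{12g/n}$. There the lengths, multiplied by $h$, converge to the Poisson process that Mirzakhani and Petri \cite{MP} had found for Weil--Petersson surfaces. Barazer, Giacchetto and Liu \cite{BGL} extended this to metric maps with several faces. These results all concern lengths $O(1/h)$, and hence a tight number of cycles. For Weil--Petersson surfaces, see also \cite{Rud,Leu} on the variance and the normality of geodesic counts.

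Growing lengths have been studied for random $d$-regular graphs. McKay, Wormald and Wysocka \cite{MWW} obtained a Poisson approximation when $(d-1)^{2L-1}=o(n)$, and Johnson \cite{Joh} when $\sqrt L\,(d-1)^{3L/2-1}=o(n)$. We know of no sharp threshold in that model.

\subsection*{The Poisson threshold.}
To treat all genera together, we record lengths on their natural scale. Fix $a>0$, let $J=J_n\ge1$ be an integer, and put
\[
b:=\lceil a/h\rceil,\qquad L:=Jb,\qquad I_i:=\bigl((i-1)b,ib\bigr]\cap\mathbb Z,
\]
\[
W_i:=\sum_{\ell\in I_i}C^{(\ell)},\qquad \gL_i:=\sum_{\ell\in I_i}\gl_\ell .
\]
If $\liminf g/n>0$, a small $a$ gives $b=1$, so that $W_\ell=C^{(\ell)}$. Define
\begin{equation}\label{kappa}
\kappa:=3(1+\cosh h)-\frac{h\sinh^2h}{h\cosh h-\sinh h},
\qquad
\delta:=\frac{\kappa L^2}{n}\sum_{\ell\le L}\gl_\ell .
\end{equation}
Let $D(x):=\dtv\bigl(\mathcal N(0,1),\mathcal N(0,1+x)\bigr)$. This function is continuous and increases strictly from $D(0)=0$ to $D(\infty)=1$.

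\begin{theorem}\label{Tmain}
For every sequence $g=g_n\le n/2$ with $g\to\infty$, and every sequence $J=J_n\ge1$,
\begin{equation}\label{main}
\dtv\bigl((W_1,\dots,W_J),\Po(\gL_1,\dots,\gL_J)\bigr)=D(\delta)+o(1).
\end{equation}
In particular, the distance tends to $0$ if and only if $\delta\to0$, and to $1$ if and only if $\delta\to\infty$.
\end{theorem}

We will see that $\kappa$ is of order $\cosh h$. Summing the $\gl_\ell$ then gives the following.

\begin{corollary}\label{Cor}
If $\liminf g/n>0$, then
\[
\dtv\bigl((C^{(1)},\dots,C^{(L)}),\Po(\gl_1,\dots,\gl_L)\bigr)\to0
\iff L\ee^{h(L+1)}=o(n).
\]
If $g/n\to\theta\in(0,1/2)$ and $hL=\log n-\log\log n+x_n$, then this distance equals
\[
D\Bigl(\frac{\kappa\,\ee^{x_n}}{2h(1-\ee^{-h})}\Bigr)+o(1).
\]
\end{corollary}

\begin{remark}
When $1\ll g\ll n$ we have $\kappa\to3$, and if $hL=\log g-\log\log g+x_n$, the distance in \eqref{main} is $D(\ee^{x_n}/8)+o(1)$. In this regime lengths are recorded with precision $a/h$, which is the scale of \cite{JL2}. We make no claim about finer precision.
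\end{remark}

\subsection*{Longer cycles.}
Informally, the approximation breaks down because the growth rate of the map is itself random. This creates an extra variance, which we identify far beyond the threshold.

\begin{theorem}\label{Tclt}
If $hL\to\infty$ and $L^2\cosh h=o(n)$, then
\[
\frac{W_J-\gL_J}{\sqrt{\gL_J+\kappa L^2\gL_J^2/n}}\longrightarrow\mathcal N(0,1)
\]
in distribution and with all moments. If $g/n\to\theta\in(0,1/2)$, this applies to $W_J=C^{(L)}$ whenever $1\ll L\ll\sqrt n$.
\end{theorem}

\subsection*{Structure of the paper.}
Section~\ref{Sdef} sets up the model. As in \cite{JL1}, we study the tree (Section~\ref{Stree}) and the permutation (Section~\ref{Sperm}) separately. Section~\ref{Ssub} combines them into an exact integral formula for subgraph counts, and Section~\ref{Sclt} deduces Theorem~\ref{Tclt}. Theorem~\ref{Tmain} is proved in Section~\ref{Spo}, with Barbour's generator version of Stein's method \cite{Bar}. The idea of feeding switchings into Stein's method is taken from Johnson \cite{Joh}, who builds on \cite{MWW}.

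\subsection*{Index of notations}
\begin{itemize}
\item $N=n+1$, $m=N-2g$: the numbers of vertices of the tree and of the map;
\item $\tau=\tanh(h/2)$, $\psi=N/m$, $\beta=m/h=N/\sinh h$;
\item $\gL=\gL_J$, $\eta=L^2\cosh h/N$, $q=L/(N\tau)$;
\item $\T,\sig,\G$: the random tree, permutation and graph;
\item $\nu$, $\chi$: a complex measure and a characteristic function (Section~\ref{Sperm});
\item $w_\phi$, $w$, $\mass{X}$: weights, and a bound on them (Section~\ref{Ssub}).
\end{itemize}

\section{Definitions}\label{Sdef}

Graphs may have loops and multiple edges. Paths and cycles are simple, and their length is their number of edges. Cycles have neither a root nor a direction.

A \emph{C-permutation} has only cycles of odd length. To avoid confusion with cycles in graphs, we call them \emph{blocks}. Let $\sig$ be a uniform C-permutation of $[N]$ with $m$ blocks. Independently, let $\T$ be a uniform rooted plane tree with $n$ edges, whose vertices are labelled uniformly by $[N]$. We forget its plane structure and direct each edge from the child (its \emph{tail}) to the parent (its \emph{head}). The pair $(\T,\sig)$ is a \emph{C-decorated tree}. Contracting each block to one vertex turns $\T$ into a graph $\G$.

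\begin{theorem}[{\cite[Theorem 5]{CFF}}]
Up to labels and directions, $\G$ is distributed as the underlying graph of a uniform rooted unicellular map with $n$ edges and genus $g$.
\end{theorem}

From now on we count cycles in $\G$.

\subsection{Further notation}
We write $(x)_r$ and $x^{(r)}$ for falling and rising factorials, and $\Po(\gL_1,\dots,\gL_J)$ for a product of Poisson laws. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $a$ and on other parameters declared fixed. Estimates are meant for large $n$.

Let $\Phi(z):=\frac12\log\frac{1+z}{1-z}=\sum_{k\text{ odd}}z^k/k$. Then
\begin{equation}\label{ident}
h=2\Phi(\tau),\qquad
\frac{2\tau}{(1\mp\tau)^2}=\ee^{\pm h}\sinh h,\qquad
\tau\beta=\frac{N}{1+\cosh h}.
\end{equation}
Comparing Taylor coefficients gives
\begin{equation}\label{cusa}
\tfrac23(\cosh h-1)\le\cosh h-\psi\le\cosh h-1,
\qquad 2g\le Nh^2/6.
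\end{equation}
As $\kappa=3(1+\cosh h)-\sinh^2h/(\cosh h-\psi)$, the ratio $\kappa/(1+\cosh h)$ lies in $[\frac32,2]$. We also have $b\asymp1/\tau$ and $hb\ge a$, with $hb<2a$ unless $b=1$. Hence
\begin{equation}\label{geom}
\gL_i\asymp\frac{\ee^{hbi}}{i},\qquad
\gL_i\le C\ee^{-hb(j-i)/2}\gL_j\quad(i\le j),\qquad
\delta\asymp\eta\gL.
\end{equation}
In particular, $\gL\to\infty$ if and only if $hL\to\infty$. Since $\log(2+\gL)\le ChL$ and $h/\tau\le1+\cosh h$,
\begin{equation}\label{qlog}
q\log(2+\gL)\le C\eta .
\end{equation}

\emph{Until Section~\ref{SSend} we assume that $\eta\to0$.} Then $\beta\to\infty$ and $L^2\le\eta m=o(m)$.

\section{Forests in trees}\label{Stree}

A \emph{directed forest} is a forest with directed edges in which each vertex is the tail of at most one edge. We write $c_x(F)$ for the number of edges of $F$ with head $x$. Part (i) below is an averaged form of a standard fact on $p$-trees; see Pitman \cite{Pit}.

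\begin{lemma}\label{Ltree}
Let $F$ be a directed forest on $[N]$ with $e$ edges.
\begin{enumerate}
\item[(i)] $\P(F\subset\T)=\prod_xc_x(F)!\big/N^{(e)}$.
\item[(ii)] If $x,y$ are in different components of $F$, then, given $F\subset\T$, the probability that $x$ is an ancestor of $y$ is at most $C(e+1)/\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $N^{(n)}$ labelled rooted plane trees, so (i) holds when $F$ is a spanning tree. If $p$ is uniform on the simplex $\{\sum_xp_x=1\}$, the right side of (i) is $\E\prod_xp_x^{c_x(F)}$. It therefore suffices to show that
\[
\sum_{t\supset F}\prod_xp_x^{c_x(t)-c_x(F)}=1,
\]
where $t$ runs over rooted trees. To build $t$, choose a rooted tree on the set of components of $F$, and attach the root of each component to a vertex of its parent component. Give each component $K$ the weight $\sum_{x\in K}p_x$. By Cayley's multinomial formula, the sum is a power of the total weight, which is $1$.

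(ii) Reveal the parent of the root of the component of $y$, add this edge to the forest, and repeat. Suppose that the current forest is $F'$, with $e'$ edges, and that $K'$ is the component of $y$. By (i), the next parent is $z\notin K'$ with probability $(c_z(F')+1)/(N+e')$. So each step enters the component of $x$ with probability at most $(2e+1)/N$. The process stops, having found the root of $\T$, with probability $(2|K'|-1)/(N+e')$, which is at least $j/(2N)$ at step $j$. The expected number of steps is thus $O(\sqrt N)$.
\end{proof}

\section{Blocks in C-permutations}\label{Sperm}

Let $S_1,\dots,S_m$ be the sizes of the blocks of $\sig$, in uniformly random order. Counting permutations shows that, on odd sequences with sum $N$,
\begin{equation}\label{blocks}
\P(S_1=s_1,\dots,S_m=s_m)\propto\prod_i1/s_i .
\end{equation}
As in \cite{ACCR,JL1}, we introduce a variable $\xi$ with $\E z^\xi=\Phi(\tau z)/\Phi(\tau)$. Its characteristic function $\chi(t):=\Phi(\tau\ee^{\ii t})/\Phi(\tau)$ has no real zero. Since $\tau\partial_\tau=\sinh h\,\partial_h$,
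\begin{equation}\label{ximom}
m\E\xi=N,\qquad m\E\xi^2=N\cosh h,\qquad m\E\xi^3=N(2\cosh^2h-1).
\end{equation}
Let $V:=m\operatorname{Var}\xi=N(\cosh h-\psi)$. By \eqref{cusa}, $V\asymp N\tau^2\cosh h$. Since $L\ge c/\tau$, this gives
\begin{equation}\label{small}
\frac{\cosh h}{\sqrt V}+\frac{L\sinh h}{\sqrt V}+\frac L{\sqrt m}\le C\sqrt\eta .
\end{equation}

Let $\nu$ be the complex measure of total mass $1$ on $[-\pi,\pi]^2\times[-\frac\pi2,\frac\pi2]$ whose density at $\phi=(\phi_1,\phi_2,\phi_3)$ is proportional to
\[
\ee^{m(\ee^{\ii\phi_1}-1)-\ii m\phi_1}\cdot
\ee^{N(\ee^{\ii\phi_2}-1)-\ii n\phi_2}\cdot
\chi(\phi_3)^m\ee^{-\ii N\phi_3}.
\]
We abbreviate $\chi=\chi(\phi_3)$ and put $y:=(\sqrt m\,\phi_1,\sqrt N\,\phi_2,\sqrt V\,\phi_3)$.

\begin{lemma}\label{Lint}
For $v\le m$, $e\ge0$ and $r_1,\dots,r_v\ge1$, we have, with $z=\tau\ee^{\ii\phi_3}$,
\[
\frac{(m)_v}{N^{(e)}}\E\prod_{u=1}^v(S_u)_{r_u}
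=\int\frac{(m\ee^{\ii\phi_1})^v}{(N\ee^{\ii\phi_2})^e}
\prod_{u=1}^v\frac{z^{r_u}\Phi^{(r_u)}(z)}{\Phi(z)}\,d\nu(\phi).
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{(m)_v}{m^v}=\frac{\P(\Po(m)=m-v)}{\P(\Po(m)=m)},\qquad
\frac{N^e}{N^{(e)}}=\frac{\P(\Po(N)=n+e)}{\P(\Po(N)=n)}.
\]
By \eqref{blocks}, the expectation is $[z^N]\bigl(\Phi^{m-v}\prod_uz^{r_u}\Phi^{(r_u)}\bigr)\big/[z^N]\Phi^m$. Apply Fourier inversion to the three ratios. In the third, the integrands have period $\pi$, because $\Phi$ is odd and $m\equiv N\pmod 2$.
\end{proof}

\begin{lemma}\label{Lnu}
The density $\rho_n$ of $\nu$ in the variable $y$ converges pointwise to the standard Gaussian density on $\mathbb R^3$. For each fixed $k$,
\[
|\rho_n(y)|\,|\chi|^{-m/2}\le C(1+|y|)^{-k}.
\]
\end{lemma}

\begin{proof}
The first two factors of the unnormalized density converge to $\ee^{-y_j^2/2}$ and are bounded by $\ee^{-cy_j^2}$. By \eqref{ximom} and \eqref{small},
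\[
m\E|\xi-\E\xi|^3\le8m\E\xi(\xi-1)^2=16N\cosh h\,(\cosh h-1)=o(V^{3/2}).
\]
So the third factor tends to $\ee^{-y_3^2/2}$, by Lyapunov's theorem. It remains to prove that $|\chi|^{m/2}\le C(1+y_3^2)^{-k}$; dominated convergence then also handles the normalization.

Write $t=\phi_3$, and recall that $1-|\chi|^2=\E\bigl(1-\cos t(\xi-\xi')\bigr)$, where $\xi'$ is an independent copy of $\xi$. If $h$ is at most a constant $h_0$, the event $\{\xi=3,\xi'=1\}$ gives $1-|\chi|^2\ge c\tau^2t^2$. Thus $|\chi|^m\le\ee^{-cy_3^2}$.

Now let $h>h_0$ and $z=\tau\ee^{\ii t}$. We have $|1-z|^2\ge(1-\tau)^2(1+c\ee^{2h}t^2)$ and $|1-z|\le|1+z|\le1+\tau$. Therefore
\[
h|\chi|=\Bigl|\log\frac{1+z}{1-z}\Bigr|\le h-\tfrac12\log(1+c\ee^{2h}t^2)+\tfrac\pi2 .
\]
If $\ee^h|t|$ exceeds a large absolute constant $C_0$, it follows that
\begin{equation}\label{chi}
|\chi|\le1-\frac ch\log(1+c\ee^{2h}t^2).
\end{equation}
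If $\ee^h|t|\le C_0$, put $M=\ee^h/C_0$. For odd $j\le M$ we have $\P(\xi=j)\ge c/(hj)$. So, when $h_0$ is large, $\P(\xi'\le M/4)\ge c$ and $\P(M/2\le\xi\le M)\ge c/h$. This gives $1-|\chi|^2\ge cM^2t^2/h$, and \eqref{chi} holds again. Finally, $y_3^2\le\beta\ee^{2h}t^2$, so \eqref{chi} yields $|\chi|^{m/2}\le(1+cy_3^2/\beta)^{-c\beta}$. This bound decreases in $\beta$, and $\beta\to\infty$.
\end{proof}

\section{Subgraphs of C-decorated trees}\label{Ssub}

\subsection{Patterns}
Let $H$ be a graph with $v$ vertices, $e$ edges and degrees $d_u\ge1$. An \emph{embedding} of $H$ in $\G$ is an injection of vertices and half-edges that preserves edges and incidences.

A \emph{pattern} $P$ on $H$ consists of a direction for each edge and, at each vertex $u$, a partition of the half-edges into some number $r_u$ of \emph{groups}, each containing at most one tail. It is \emph{acyclic} if splitting every vertex into its groups gives a forest. An embedding induces an acyclic pattern, in which half-edges are grouped according to their vertex of $\T$. This extends the decomposition of a cycle into tree paths used in \cite{JL1}.

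Let $\omega(P)$ be the product over all groups of the factorial of the number of heads. With $z=\tau\ee^{\ii\phi_3}$, define
\[
w_\phi(P):=\frac{(m\ee^{\ii\phi_1})^v}{(N\ee^{\ii\phi_2})^e}\,\omega(P)\prod_u\frac{z^{r_u}\Phi^{(r_u)}(z)}{\Phi(z)},
\qquad w:=w_0 .
\]
These weights are multiplicative over disjoint unions, and $|w_\phi(P)|\le|\chi|^{-v}w(P)$.

\begin{lemma}\label{Lemb}
If $P$ is acyclic and $v\le m$, the expected number of embeddings with pattern $P$ is $\int w_\phi(P)\,d\nu$.
\end{lemma}

\begin{proof}
Choose distinct blocks for the vertices, and distinct elements of these blocks for the groups. This specifies a directed forest, which lies in $\T$ with probability $\omega(P)/N^{(e)}$. Now apply Lemma~\ref{Lint}.
\end{proof}

The sum over patterns has a closed form. Consider a vertex with $j$ tails and $k$ heads, and let $d=j+k$. There are $(s)_j\,s^{(k)}$ ways to put these half-edges in $s$ boxes, with the tails in distinct boxes and the heads in each box ordered. Hence the sum over the groupings at this vertex, with $r$ groups and local factor $\omega$, is
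\begin{align}
\sum\omega\,z^r\Phi^{(r)}(z)
&=\sum_{s\text{ odd}}\frac{z^s}{s}(s)_j\,s^{(k)}
=\partial_{x}^j\partial_{x'}^k\Phi\Bigl(z\frac{1+x}{1-x'}\Bigr)\Big|_{x=x'=0}\notag\\
&=\frac{(d-1)!}{2}\sum_{\eps=\pm1}\eps\,\frac{(\eps z)^j}{(1-\eps z)^d}.\label{spin}
\end{align}
Call $\eps$ the \emph{spin} of the vertex. Summing over the two directions of an edge between spins $\eps$ and $\eps'$ gives
\begin{equation}\label{edge}
\frac{(\eps+\eps')z}{(1-\eps z)(1-\eps'z)},
\end{equation}
which vanishes unless $\eps=\eps'$. For connected $H$, the sum over all patterns, acyclic or not, is therefore, by \eqref{ident},
\begin{equation}\label{closed}
\sum_Pw(P)=\beta^{v-e}\prod_u(d_u-1)!\;\bigl(\ee^{he}+(-1)^{v+e}\ee^{-he}\bigr).
\end{equation}

\subsection{Unions of paths and cycles}
A \emph{piece} is either a cycle with at most $L$ edges, or a path with between $1$ and $L+1$ edges whose last edge is required to point to its last vertex. Fix $r$. A \emph{configuration} is a graph $H$ presented as a union of at most $r$ labelled pieces. Its patterns must respect the required directions.

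A \emph{tip} of $H$ is a leaf of $H$ that is the last vertex of a path piece. Let $t(H)$ be the number of tips, and $\br(H)$ the number of \emph{branch vertices}, those of degree at least $3$. Degrees are at most $2r$, so $e-v\le r\br(H)$. For $A\ge1$, put
\[
u_A(H):=A^{\br(H)}\tau^{t(H)}\beta^{v-e}\ee^{he}.
\]
The factor $\tau^{t(H)}$ matters only when $g=o(n)$.

A \emph{count} is a sum $X=\sum_Ha_HX_H$ over configurations, where $X_H$ is the number of embeddings of $H$ whose pattern lies in some given set of acyclic patterns. We define $w_\phi(X)$ by linearity, so that $\E X=\int w_\phi(X)\,d\nu$. We write $\mass X=O(x)$ if $\sum_H|a_H|u_A(H)=O(x)$ for every fixed $A$.

For example, $C^{(\ell)}$ is $1/(2\ell)$ times the number of embeddings of an $\ell$-cycle. Exactly two patterns on a cycle are not acyclic: the two cyclic orientations with all $r_u=1$. With $\tilde h:=2\Phi(z)$, \eqref{spin} and \eqref{edge} thus give
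\begin{equation}\label{wcycle}
w_\phi(C^{(\ell)})=\Bigl(\ee^{\ii(\phi_1-\phi_2)}\frac{\sinh\tilde h}{\psi\tilde h}\Bigr)^\ell\,\frac{\cosh(\ell\tilde h)-1}{\ell}.
\end{equation}
In particular $w(C^{(\ell)})=\gl_\ell$, and Lemma~\ref{Lnu} gives
\begin{equation}\label{mean}
\E C^{(\ell)}\le C\gl_\ell\qquad(\ell\le L).
\end{equation}

A \emph{gluing} of two graphs identifies a subgraph of one with a subgraph of the other. A pair of embeddings is the same thing as a gluing together with an embedding of the glued graph. So products of counts are counts, with a larger $r$. Let $X^\cap$ be the part of $X^2$ that comes from non-empty gluings.

\begin{lemma}\label{Lcount}
If $\mass X=O(x)$, then $\E X=O(x)$ and
\begin{equation}\label{lip}
|w_\phi(X)|\le Cx|\chi|^{-3rL},\qquad
|w_\phi(X)-w(X)|\le Cx\sqrt\eta\,|y|\,|\chi|^{-3rL}.
\end{equation}
If also $\mass{X^\cap}=O(x')$, then $\E(X-w(X))^2=O(\eta x^2+x')$.
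\end{lemma}

\begin{proof}
Fix $H$, and note that $v\le3rL$. The series
\[
B(z):=\sum_P\omega(P)\prod_uz^{r_u-1}\Phi^{(r_u)}(z),
\]
summed over all patterns on $H$, has non-negative coefficients, and $\sum_Pw(P)=(2\beta\tau)^vN^{-e}B(\tau)$.

For $0<z<1$, we bound $z^vB(z)$ by keeping the required directions only at the tips, and using \eqref{spin} at the other vertices. A tip and its edge contribute at most $\frac z{1-z^2}\cdot\frac z{1-z}$ in absolute value. The other vertices of a component must share one spin. This gives
\[
B(z)\le\bar B(z):=2^r\prod_u(d_u-1)!\;(2z)^{-v}z^{t(H)}\Bigl(\frac{2z}{(1-z)^2}\Bigr)^e .
\]
Hence $\sum_Pw(P)\le Cu_A(H)$ for some $A=A(r)$, which proves the first bound in \eqref{lip}.

Let $s=\min\bigl(1,1/(4L\sinh h)\bigr)$. Since $\tau/(1-\tau)\le\sinh h$, we have $1-\tau\ee^s\ge(1-\tau)(1-\frac1{2L})$. Therefore
\[
\tau B'(\tau)\le B(\tau\ee^s)/s\le C^{1+\br(H)}L\sinh h\,\bar B(\tau).
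\]
Moreover, $|\ee^{-\ii\phi_3}\chi-1|\le(\psi-1)|\phi_3|\le|\phi_3|\sinh h$. Comparing $w_\phi(P)$ with $w(P)$ factor by factor, we get, for a larger $A$,
\[
\sum_P|w_\phi(P)-w(P)|\le C|\chi|^{-v}u_A(H)\,L\bigl(|\phi_1|+|\phi_2|+|\phi_3|\sinh h\bigr).
\]
With \eqref{small}, this proves the second bound. By multiplicativity,
\[
\E(X-w(X))^2=\int\bigl(w_\phi(X)-w(X)\bigr)^2d\nu+\E X^\cap .
\]
The claims on expectations now follow from Lemma~\ref{Lnu}, as $L=o(m)$.
\end{proof}

When a piece $Q$ is glued to $H$, either $Q$ is a cycle contained in $H$, or the common subgraph consists of disjoint paths, possibly of length $0$. We call them the \emph{common paths}.

\begin{lemma}\label{Lglue}
Fix $A\ge1$ and let $A'=4^rA$. For $k\ge1$, the sum of $u_A(H\cup Q)$ over the gluings with $k$ common paths is at most
\[
u_{A'}(H)\,u_1(Q)\,(C\eta)^k .
\]
If $Q$ is a cycle and a given edge of $Q$ must be identified with a given edge of $H$, then one factor $\eta$ may be replaced by $1/(N\tau)$.
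\end{lemma}

\begin{proof}
New branch vertices appear only at the ends of common paths. Consider a common path of length $x$ that contains $j$ tips, those of $H$ and of $Q$ being counted separately. It multiplies $u_A(H)u_1(Q)$ by at most $A^2\beta^{-1}\ee^{-hx}\tau^{-j}$.

First choose which half-edges at the branch vertices of $H$ are common. There are at most $4^{r\br(H)}$ choices. Each common path is then determined by three data: its starting position in $Q$, its starting position and direction in $H$, and its length. The first two have $O(L)$ values each, and $\sum_{x\ge0}\ee^{-hx}=O(1/\tau)$.

A tip on the path is one of its ends. Given the length, a tip of $Q$ leaves $O(1)$ values for the first datum, and a tip of $H$ leaves $O(1)$ values for the second. Two tips of $H$ also leave $O(1)$ values for the length. Since $1/L=O(\tau)$, each tip saves a factor $O(\tau)$, which compensates for $\tau^{-j}$. Each common path thus contributes $O(L^2/(\tau\beta))=O(\eta)$, by \eqref{ident}.

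For the last claim, the common path through the given edge is determined by a direction and by its lengths on the two sides of that edge. Each tip fixes one of these lengths. This path therefore contributes $O(\beta^{-1}\ee^{-h}\tau^{-2})=O(1/(N\tau))$.
\end{proof}

If $b$ is large, it is convenient to discard the very shortest lengths. \emph{Until Section~\ref{SSend}, we fix $\alpha\in(0,1/2)$ and replace $I_1$ by $(\alpha b,b]\cap\mathbb Z$}, changing $W_1$ and $\gL_1$ accordingly. This has no effect if $b=1$. The estimates \eqref{geom} still hold, and now $\sum_{\ell\in I_i}\ee^{h\ell}/\ell\asymp\gL_i$ for all $i$.

\begin{lemma}\label{Lrule}
Let $X$ count tuples of boundedly many pieces in $\G$. Then $\mass X$ is at most of the order of the product obtained by adding the pieces one by one, in any order, with the following factors.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|c|c}
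piece & unrestricted & meets an earlier piece\\\hline
cycle with length in $I_i$ & $\gL_i$ & $1+\eta\gL_i$\\
$(\ell+1)$-path, $\ell\in I_i$, coefficient $\frac1{N\ell}$ & $\gL_i$ & $\eta\gL_i$\\
non-loop edge, coefficient $\frac1N$ & $1$ & $\eta$
\end{tabular}
\end{center}
An unrestricted loop has factor $\ee^h$. A cycle with length in $I_i$ through a given edge of the earlier pieces has factor $1+q\gL_i$, and factor $q\gL_i$ if it is not contained in their union.
\end{lemma}

\begin{proof}
An $\ell$-cycle has $u_1=\ee^{h\ell}$ and coefficient $1/(2\ell)$. A path with $\ell+1$ edges has $u_1=\tau\beta\ee^{h(\ell+1)}\asymp N\ee^{h\ell}$. Sum Lemma~\ref{Lglue} over $k$ and $\ell$, and add the empty gluing where it is allowed. For a cycle through a given edge, this gives $\sum_{\ell\in I_i}\ee^{h\ell}/(N\tau)=O(q\gL_i)$. Finally, $H$ contains at most $2^{r+r\br(H)}$ cycles. This factor is absorbed by increasing $A$, and accounts for the terms $1$.
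\end{proof}

\section{Gaussian fluctuations}\label{Sclt}

Suppose that $\gL\to\infty$, and fix $K\ge1$. Call an index $i\le J$ \emph{late} if $\gL_i\ge\gL/K$, and \emph{early} otherwise. By \eqref{geom}, there are boundedly many late indices. Their lengths satisfy $h(L-\ell)=O(1)$, so $\ell\sim L$ and $h\ell\to\infty$. Let $\zeta,\zeta'$ be independent standard normal variables.

\begin{proposition}\label{Pclt}
Let $X=\sum_{i\text{ late}}a_iW_i$, with bounded real coefficients $a_i$. Put
\[
\mu:=\sum a_i\gL_i,\qquad
\varsigma^2:=\sum a_i^2\gL_i+\frac{\kappa L^2\mu^2}{N},\qquad
U^2:=\gL+\eta\gL^2 .
\]
Then $\E(X-\mu)^r=\varsigma^r\E\zeta^r+o(U^r)$ for every fixed $r$.
\end{proposition}

\begin{proof}
Let $X_k$ be the part of $X^k$ that comes from $k$-tuples of cycles with connected union. Sort the $r$-tuples by the components of their union. Since $w_\phi$ is multiplicative, $\E X^r=\int\sum_\pi\prod_{B\in\pi}w_\phi(X_{|B|})\,d\nu$, where $\pi$ runs over the partitions of $[r]$. Centering changes only the singletons:
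\begin{equation}\label{part}
\E(X-\mu)^r=\int\sum_\pi\prod_{B\in\pi,\,|B|=1}\bigl(w_\phi(X)-\mu\bigr)\prod_{B\in\pi,\,|B|\ge2}w_\phi(X_{|B|})\,d\nu .
\end{equation}
By Lemma~\ref{Lrule}, $\mass{X_k}$ is at most of order
\[
\gL(1+\eta\gL)^{k-1}=U^k(\gL^{-1}+\eta)^{k/2-1}.
\]
So, by \eqref{lip} and Lemma~\ref{Lnu}, dominated convergence applies to \eqref{part} divided by $U^r$, and partitions with a part of size at least $3$ are negligible. It remains to evaluate singletons and pairs for fixed $y$. Note that then $|\chi|^{L}\to1$, because $|\chi|^m$ has a positive limit.

\emph{Singletons.} By \eqref{small}, $\phi_3=o(1-\tau)$. Hence $\tilde h-h=(1+o(1))\,\ii\phi_3\sinh h=O(\sqrt\eta/L)$. The function $\log(\sinh x/x)$ has derivative $(\cosh h-\psi)/\sinh h$ at $h$, and bounded second derivative on $|\operatorname{Im}x|\le1$. Therefore \eqref{wcycle} gives
\[
w_\phi(X)-\mu=\ii L\mu\bigl(\phi_1-\phi_2+(\cosh h-\psi+\sinh h)\phi_3\bigr)+o(U).
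\]
When $y$ is standard Gaussian, the main term is distributed as $\ii\varsigma_1\zeta$, where
\begin{align*}
\varsigma_1^2&=\frac{L^2\mu^2}{N}\Bigl(\psi+1+\frac{(\cosh h-\psi+\sinh h)^2}{\cosh h-\psi}\Bigr)\\
&=\frac{L^2\mu^2}{N}\Bigl(1+\cosh h+2\sinh h+\frac{\sinh^2h}{\cosh h-\psi}\Bigr).
\end{align*}

\emph{Pairs.} By \eqref{lip}, $w_\phi(X_2)=w(X_2)+o(U^2)$. Pairs of equal cycles contribute $\sum a_i^2\gL_i$ to $w(X_2)$. Gluings with at least two common paths contribute $O(\eta^2\gL^2)$, by Lemma~\ref{Lglue}. A gluing with one common path gives a figure-eight or a theta graph $H$. If $H$ has girth $k_0$, we claim that
\begin{equation}\label{theta}
\sum_{P\text{ acyclic}}w(P)=\beta^{-1}\ee^{he}\prod_u(d_u-1)!\;\bigl(1+O(\ee^{-hk_0})\bigr).
\end{equation}

By \eqref{closed}, we only have to bound the weight of the other patterns. In such a pattern, some cycle of $H$, of length $k\ge k_0$, is cyclically oriented, and at each of its vertices its two half-edges are in the same group. Compare the sum over these restricted groupings with the term $\eps=1$ of \eqref{spin}, at $z=\tau$. At a vertex of degree $2$, the ratio is exactly $2\ee^{-h}$. At a branch vertex it is $O(\ee^{-h})$. This is trivial for $h\le1$, and for $h>1$ it holds because there are at most $d-1$ groups and $\Phi^{(j)}(\tau)\le(j-1)!(1-\tau)^{-j}$. The cycle contains all the branch vertices, so \eqref{edge} then forces spin $1$ on the rest of $H$. Fixing the directions along the cycle costs a factor $2^{-k}$. The relative weight is thus $O(\ee^{-hk})$, which proves \eqref{theta}.

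Two labelled cycles of lengths $\ell,\ell'$ have $\ell\ell'$ gluings at one vertex, with $\prod(d_u-1)!=6$. For $1\le x<\min(\ell,\ell')$ they have $2\ell\ell'$ gluings along a path of length $x$, with $\prod(d_u-1)!=4$. The terms with $x>\min(\ell,\ell')/2$ are negligible, and for the others $hk_0\to\infty$. As $\gl_\ell\sim\ee^{h\ell}/(2\ell)$, we obtain $w(X_2)=\varsigma_2^2+o(U^2)$, where
\begin{align*}
\varsigma_2^2&=\sum a_i^2\gL_i+\frac{L^2\mu^2}{\beta}\Bigl(6+\frac8{\ee^h-1}\Bigr)\\
&=\sum a_i^2\gL_i+\frac{L^2\mu^2}{N}\bigl(4+4\cosh h+2\sinh h\bigr).
\end{align*}

The sum over partitions into singletons and pairs is therefore $\E(\ii\varsigma_1\zeta+\varsigma_2\zeta')^r+o(U^r)$. This expectation is the $r$th moment of $\mathcal N(0,\varsigma_2^2-\varsigma_1^2)$, as the moment generating function shows. Finally, $\varsigma_2^2-\varsigma_1^2=\varsigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclt}]
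Take $X=W_J$, for which $\varsigma\asymp U$. The change of $I_1$ plays no role: if $J=1$ and $hL$ is large, then $b=1$.
\end{proof}

\section{Poisson approximation}\label{Spo}

\textit{Idea of the proof:} Exchanging two subtrees of $\T$ turns a cycle into a path, and the number of paths is concentrated. This gives an approximate Stein identity. The multivariate Stein factors contain a logarithm, which cannot be removed in general \cite{Rol}. However, the exchange moves only two edges, and so it rarely affects other cycles. By \eqref{qlog}, this pays exactly for the logarithm. When $\delta$ is of order $1$ we need slightly more, and we get it by applying the identity twice.

\subsection{A switching}
Let $W=(W_1,\dots,W_J)$, and let $\one_i$ be the $i$th unit vector. For a bounded function $f$ on $\mathbb Z_{\ge0}^J$, write $\|f\|$ for its supremum norm, $\Delta_if:=f(\cdot+\one_i)-f$, and
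\[
\cS_if:=\E\bigl[\gL_if(W)-W_if(W-\one_i)\bigr].
\]
Denote by $e_x$ the edge whose tail in $\T$ is $x$. For $\ell\in I_i$, we define two kinds of objects in $\G$, each with coefficient $1/(N\ell)$.
\begin{itemize}
\item A \emph{source} is an $\ell$-cycle $\gamma$, together with an edge $e_x$ of $\gamma$ and a non-loop edge $e_y$ having no vertex on $\gamma$.
\item A \emph{target} is a path with $\ell+1$ edges that is not a path of $\T$, and whose first edge $e_y$ and last edge $e_x$ both point forward.
\end{itemize}
Let $\sum^-$ and $\sum^+$ denote the sums over sources and over targets, with these coefficients. For a source or a target, let $R_j$ be the number of cycles with length in $I_j$ that contain $e_x$ or $e_y$, not counting $\gamma$. Put $R=(R_1,\dots,R_J)$, $|R|=\sum_jR_j$, $W^+=W$ and $W^-=W-\one_i$.

\begin{lemma}\label{Lswitch}
We have
\begin{equation}\label{stein}
\cS_if=\sum_{\pm}\pm\E\sum\nolimits^{\pm}\bigl(f(W^\pm)-f(W^\pm-R)\bigr)+O\bigl(\gL_i\sqrt\eta\,\|f\|\bigr).
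\end{equation}
\end{lemma}

\begin{proof}
Call $x$ and $y$ \emph{incomparable} if neither is an ancestor of the other in $\T$. Exchanging their parents is an involution on the trees in which they are incomparable. It preserves all numbers of children, and hence probabilities. It turns a source with incomparable $x,y$ into a target with incomparable $x,y$, and conversely. The vector $W^\pm-R$ counts the cycles that avoid $e_x$ and $e_y$, so it is unchanged.

The edges of a source or a target form a forest in $\T$ in which $x$ and $y$ lie in different components. By Lemma~\ref{Ltree}(ii) and Lemma~\ref{Lrule}, those with comparable $x,y$ have expected total coefficient $O(\gL_iL/\sqrt N)$. Thus
\begin{equation}\label{sw}
\E\sum\nolimits^+f(W^+-R)=\E\sum\nolimits^-f(W^--R)+O\bigl(\gL_i\sqrt\eta\,\|f\|\bigr).
\end{equation}

Next, $N(W_i-\sum^-1)$ is the sum, over the cycles $\gamma$, of one plus the number of edges that are loops or meet $\gamma$. By Lemma~\ref{Lrule},
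\[
\E\bigl|W_i-\textstyle\sum^-1\bigr|=O\bigl(\gL_i(\eta+\ee^h/N)\bigr)=O(\eta\gL_i).
\]

Finally, let $B=\sum^+1$. Apply \eqref{spin} and \eqref{edge} to the $\ell$ inner vertices of a path whose two end edges point forward. The total weight of its patterns is $\frac N2\sum_\eps\ee^{\eps h\ell}=N\cosh(h\ell)$. Exactly one of them has all $r_u=1$, namely the directed path, and its weight is $N$. So $w(B)=\gL_i$. By Lemma~\ref{Lrule}, $\mass B=O(\gL_i)$ and $\mass{B^\cap}=O(\eta\gL_i^2)$. Lemma~\ref{Lcount} then gives $\E|B-\gL_i|=O(\sqrt\eta\,\gL_i)$.

We may therefore replace $\gL_i$ by $\sum^+1$ and $W_i$ by $\sum^-1$ in $\cS_if$. Subtracting \eqref{sw} gives \eqref{stein}.
\end{proof}

\begin{lemma}\label{LY}
The count $Y=Y_{ij}^\pm:=\sum^\pm R_j$ satisfies $\mass Y=O(q\gL_i\gL_j)$. If $\eta\gL=O(1)$, then also
\[
\E\sum\nolimits^\pm|R|^2=O(q\gL^2),\qquad \E\bigl(Y-w(Y)\bigr)^2=O(\gL).
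\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{Lrule}. A source or a target has factor $\gL_i$; in a source, the $\ell$ choices of $e_x$ cancel the coefficient $1/\ell$. A cycle counted by $R_j$ is not contained in the source or target, so it has factor $q\gL_j$. This proves the first claim. If $\eta\gL=O(1)$, then $q\gL=O(1)$ by \eqref{qlog}. A further cycle through $e_x$ or $e_y$ then has factor $O(1)$, which proves the second claim.

The count $Y^\cap$ involves two intersecting tuples, each made of a source (or target) and a cycle that meets it. The first tuple has factor $q\gL^2=O(\gL)$. One member of the second tuple meets the first tuple. Add that member, and then the other one. A source, a target or a cycle that must meet earlier pieces has factor $O(1+\eta\gL)=O(1)$. Hence $\mass{Y^\cap}=O(\gL)$. Since also $\eta(q\gL^2)^2=O(\gL)$, Lemma~\ref{Lcount} gives the last claim.
\end{proof}

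Lemma~\ref{Lswitch} and the first claim of Lemma~\ref{LY} yield
\begin{equation}\label{crude}
|\cS_if|\le C\gL_i\Bigl(\sqrt\eta\,\|f\|+q\sum_j\gL_j\|\Delta_jf\|\Bigr).
\end{equation}

\subsection{Stein's method}

\begin{proposition}\label{Ppo}
If $\delta\to\delta_0<\infty$, then $\dtv\bigl(W,\Po(\gL_1,\dots,\gL_J)\bigr)\to D(\delta_0)$.
\end{proposition}

\begin{proof}
We may assume that the distance converges, and pass to subsequences freely. If $\delta_0=0$, declare all indices early and put $s=1$. If $\delta_0>0$, then $\gL\to\infty$. In that case fix $K\ge1$ and $s\in(0,1)$, and define early and late indices as in Section~\ref{Sclt}. In this proof, constants written $C$ do not depend on $K$ or $s$, while those in $O(\cdot)$ may.

\emph{Step 1: interpolation.} Let $Q^i_t$ be the Markov operator that replaces the coordinate $x_i$ by
\begin{equation}\label{semi}
\Bin(x_i,\ee^{-t})+\Po\bigl(\gL_i(1-\ee^{-t})\bigr),
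\end{equation}
with independent terms. These operators form the immigration--death semigroup, whose generator is $\gL_i\Delta_iF(x)-x_i\Delta_iF(x-\one_i)$. Put $s_i=\infty$ for early $i$ and $s_i=s$ for late $i$. For an indicator function $F$, let
\[
F_t:=\Bigl(\prod_iQ^i_{t\wedge s_i}\Bigr)F,\qquad f_i:=\int_0^{s_i}\Delta_iF_t\,dt .
\]
Differentiating $\E F_t(W)$ gives
\begin{equation}\label{interp}
\E F(\widetilde W)-\E F(W)=\sum_i\cS_if_i .
\end{equation}
Here the late coordinates of $\widetilde W$ are obtained from those of $W$ by \eqref{semi} with $t=s$. The early ones are $\Po(\gL_i)$, independent of each other and of the late ones.

We have $\Delta_iQ^i_t=\ee^{-t}Q^i_t\Delta_i$. Also, the $k$th difference of the mass function of $\Po(\mu)$ has $\ell^1$ norm at most $C\min(1,\mu^{-k/2})$ for $k\le3$. (For $k=1$ use unimodality; in general split the variable into $k$ summands.) Hence, with $t_p=t\wedge s_{i_p}$,
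\[
\|\Delta_{i_1}\cdots\Delta_{i_k}F_t\|\le C\prod_{p=1}^k\ee^{-t_p}\min\Bigl(1,\bigl(\gL_{i_p}(1-\ee^{-t_p})\bigr)^{-1/2}\Bigr).
\]
We integrate over $t$, using that $1/s\le C\log(2+\gL)$ for large $n$. This gives
\begin{equation}\label{fac}
\|f_i\|\le C\sqrt{\frac{s_i\wedge1}{\gL_i}},\qquad
\|\Delta_jf_i\|\le\frac{C\log(2+\gL)}{\sqrt{\gL_i\gL_j}},
\end{equation}
and $\|\Delta_j\Delta_kf_i\|=O(1/\gL)$ when $i,j,k$ are late. By \eqref{qlog},
\begin{equation}\label{cross}
q\gL_i\gL_j\|\Delta_jf_i\|\le C\eta\sqrt{\gL_i\gL_j}.
\end{equation}
By \eqref{geom}, $\sum_i\sqrt{\gL_i}\le C\sqrt\gL$. So \eqref{crude} bounds \eqref{interp} by $C(\sqrt\delta+\delta)$, which settles the case $\delta_0=0$.

\emph{Step 2: a better bound when $\delta_0>0$.} We show that
\begin{equation}\label{goal}
\dtv(W,\widetilde W)\le C\bigl(K^{-1/2}+\sqrt s\bigr)+o(1).
\end{equation}
Insert \eqref{stein} in \eqref{interp}. By \eqref{geom}, the sum of $\sqrt{\gL_i}$ over early $i$ is at most $C\sqrt{\gL/K}$. By \eqref{fac}, the error terms of \eqref{stein} therefore add up to at most $C(K^{-1/2}+\sqrt s)$. By \eqref{cross} and Lemma~\ref{LY}, we may discard the terms with $i$ early, and replace $R$ by its late part $R'$ in the others, at a total cost of $CK^{-1/2}$.

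For late $i$, telescoping gives
\[
f_i(W^\pm)-f_i(W^\pm-R')=\sum_{j\text{ late}}R_j\Delta_jf_i(W)+O(|R|^2/\gL).
\]
By Lemma~\ref{LY}, the remainder contributes $O(q\gL)$, and $q\gL=O(1/\log\gL)\to0$ by \eqref{qlog}. We are left with boundedly many terms $\E[Y\Delta_jf_i(W)]$, where $Y=Y_{ij}^\pm$ and $i,j$ are late. By Lemma~\ref{LY} and \eqref{fac},
\[
\E[Y\Delta_jf_i(W)]=w(Y)\E\Delta_jf_i(W)+O\bigl(\gL^{-1/2}\log\gL\bigr).
\]
Now we use the switching a second time. By the definition of $\cS_j$,
\[
\gL_j\E\Delta_jf_i(W)=\cS_j\bigl(f_i(\cdot+\one_j)\bigr)+\E\bigl[(W_j-\gL_j)f_i(W)\bigr].
\]
The first term is $O(1)$, by \eqref{crude}, \eqref{fac} and \eqref{cross}. So is the second, since $\E(W_j-\gL_j)^2=O(\gL)$ by Proposition~\ref{Pclt}. As $w(Y)=O(q\gL^2)$, we get $w(Y)\E\Delta_jf_i(W)=O(q\gL)=o(1)$. All the bounds are uniform in $F$, so \eqref{goal} follows.

\emph{Step 3: the late coordinates.} Along a subsequence, the number of late indices is constant, and the vector $(L\sqrt{\kappa\gL_i/N})_{i\text{ late}}$ converges to some $\mathbf v$. By \eqref{kappa} and \eqref{geom}, $\bigl||\mathbf v|^2-\delta_0\bigr|\le C/K$. By Proposition~\ref{Pclt} and the Cram\'er--Wold device, $\bigl((W_i-\gL_i)/\sqrt{\gL_i}\bigr)_{i\text{ late}}$ converges in law to $\mathcal N(0,I+\mathbf v\mathbf v^{\mathsf T})$.

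The binomial terms in \eqref{semi}, centered at $\ee^{-s}\gL_i$ and scaled in the same way, then converge to a centered Gaussian vector with covariance $\ee^{-2s}(I+\mathbf v\mathbf v^{\mathsf T})+\ee^{-s}(1-\ee^{-s})I$. The independent Poisson terms satisfy a uniform local limit theorem, with covariance $(1-\ee^{-s})I$. So the rescaled mass function of the late part of $\widetilde W$ converges pointwise to the density of $\mathcal N(0,I+\ee^{-2s}\mathbf v\mathbf v^{\mathsf T})$.

The early coordinates of $\widetilde W$ are exactly Poisson and independent of the rest. Scheff\'e's lemma and rotation invariance therefore give
\[
\dtv\bigl(\widetilde W,\Po(\gL_1,\dots,\gL_J)\bigr)\to D\bigl(\ee^{-2s}|\mathbf v|^2\bigr).
\]
Combine this with \eqref{goal}, and let $K\to\infty$ and $s\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}\label{SSend}
We now drop the assumption $\eta\to0$, and return to the original $I_1$. Maps with $O(\log n)$ vertices need a separate argument.

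\begin{lemma}\label{Lfew}
If $\cosh h\ge cN$, then $\dtv(C^{(1)},\Po(\gl_1))\to1$.
\end{lemma}

\begin{proof}
If $\gl_1>2N$ this is clear, since $C^{(1)}\le n$. So assume that $\gl_1\asymp N$, and hence $m\asymp\log N$. By Lemma~\ref{Ltree}(i), a pair of vertices is an edge of $\T$ with probability $2/N$, and two distinct pairs are both edges with probability $4/(N(N+1))$. Given $\sig$, the number of loops thus has mean $\sum_iS_i^2/N-1$ and variance at most $N$. It therefore suffices to show that the event
\[
\mathcal A:=\Bigl\{\Bigl|\sum_iS_i^2-N\gl_1\Bigr|\le N^{1.6}\Bigr\}
\]
has probability $o(1)$.

Condition on $S_3,\dots,S_m$, which fixes $S_1+S_2$. Then $\mathcal A$ allows $O(N^{0.8})$ values of $S_1$. By \eqref{blocks} and comparison with the value $S_1=1$, each value with $S_1,S_2\ge N^{0.9}$ has conditional probability at most $2N^{-0.9}$. So the probability that $\mathcal A$ holds and two blocks have size at least $N^{0.9}$ is $O(m^2N^{-0.1})=o(1)$.

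For fixed $x\in(0,1)$, the sequences in which all but one of the $s_i$ are below $N^x$ have total weight $(1+o(1))\frac mN\bigl(\frac x2\log N+O(1)\bigr)^{m-1}$ in \eqref{blocks}. Comparing $x=0.9$ with $x=0.95$ shows that two blocks have size at least $N^{0.9}$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Passing to a subsequence, assume that $\delta\to\delta_0\in[0,\infty]$. By \eqref{cusa},
\begin{equation}\label{etag}
\eta\le(hL)^2\cosh h/(12g).
\end{equation}

Suppose that $\delta_0<\infty$. If $\eta\ge c$ along a subsequence, then $\gL$ is bounded there, by \eqref{geom}. So are $hL$ and $h$, which contradicts \eqref{etag}. Hence $\eta\to0$, and Proposition~\ref{Ppo} applies for every $\alpha$. By \eqref{mean}, removing the lengths $\ell\le\alpha b$ changes the distance by at most $C\sum_{\ell\le\alpha b}\gl_\ell\le C\alpha^2$, with $C$ independent of $\alpha$. Letting $\alpha\to0$ proves \eqref{main}.

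Suppose now that $\delta_0=\infty$. It suffices to find one coordinate whose distance from its Poisson law tends to $1$. Let $\eta_1:=b^2\cosh h/N$. We may assume that either $\eta_1\to0$ or $\eta_1\ge c$.

In the first case, put $J':=\min(J,\lceil\eta_1^{-1/4}\rceil)$. Then $J'^2\eta_1\to0$, and $J'^2\eta_1\gL_{J'}\to\infty$ by \eqref{geom}. By Theorem~\ref{Tclt}, applied with $J'$, the variable $W_{J'}$ is asymptotically normal on a scale much larger than $\sqrt{\gL_{J'}}$. So its distance from $\Po(\gL_{J'})$ tends to $1$.

In the second case, \eqref{etag} with $L=b$ forces $h\to\infty$. Then $b=1$ and $\cosh h\ge cN$, and Lemma~\ref{Lfew} applies to $W_1=C^{(1)}$.
\end{proof}

\end{document}
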